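\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\hh}{\mathbb H}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\overline{\mathcal D}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\mathrm{Re}}

\title[The Fueter theorem for operators]{The Fueter theorem for operators, the Yang--Mills equations\\ and the harmonic Riesz--Dunford functional calculus}
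\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bounded quaternionic operators $T$ for which the Fueter mapping theorem remains true when the variable is replaced by $T$. The first obstruction is given by the Yang--Mills equations. For irreducible $T$, the theorem holds for $T$ and $\ov T$ if and only if the components of $T$ are self-dual or anti-self-dual. We show that the Fueter theorem holds for $T$ exactly when the left resolvent $(x-T)^{-1}$ generates a functional calculus for the solutions of $\D\Delta f=0$. For anti-self-dual operators, which include all operators with commuting components, this gives a Riesz--Dunford calculus for all harmonic functions of four variables. It agrees with the $S$-, $Q$- and $F$-functional calculi and with Taylor's calculus. We also construct a unitary operator whose left spectrum is empty.
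\end{abstract}

\maketitle

\noindent AMS Classification 47A10, 47A60, 47A13, 30G35.

\tableofcontents

\section{Introduction}

A bounded quaternionic operator $T$ has an obvious candidate for a resolvent, namely the function $x\mapsto(x-T)^{-1}$, defined outside the left spectrum $\sigma_L(T)$. Quaternionic spectral theory was not built on it because, as explained in \cite[Section 1]{CGP}, it is not clear in what sense this function is hyperholomorphic. The theory rests instead on the $S$-spectrum, see \cite{CGK}. A second theory, the monogenic functional calculus of Jefferies, McIntosh and Picton-Warlow \cite{J,JMP}, uses a Cauchy kernel built from symmetrized products, which in general has no closed form.

\medskip
Colombo, De Martino, Pinton and Sabadini \cite{CDPS} proposed a harmonic counterpart of the Riesz--Dunford calculus, the $Q$-functional calculus. It has since been extended to sectorial operators and to Clifford algebras, see \cite{CDP,CDP2,DPS}. In these works the functions are of axial type and the components of the operator commute.

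\medskip
{\em Our aim is to construct a Riesz--Dunford calculus for all harmonic functions of four variables, and to find the exact condition on the operator on which the Fueter construction depends. The condition is weaker than commutativity and is governed by the Yang--Mills equations.}

\subsection{The Fueter mapping theorem and its functional calculi}
We write quaternions as $x=\sum_{\mu=0}^3x_\mu e_\mu=x_0+\underline x$, with $e_0=1$. The Fueter operator $\D=\sum e_\mu\partial_\mu$ and its conjugate $\Db=\sum\ov e_\mu\partial_\mu$ satisfy $\D\Db=\Db\D=\Delta$. Fueter's theorem \cite{F} says that $\D\Delta f=0$ for every slice hyperholomorphic function $f$. It gives the chain
$$
\begin{CD}
SH(U)@>\ \D\ >>AH(U)@>\ \Db\ >>AM(U)
\end{CD}
$$
of slice hyperholomorphic, axially harmonic and axially monogenic functions. These spaces carry the $S$-, the $Q$- and the $F$-functional calculus, see \cite{CGK}, \cite{CDPS} and \cite{CSS} respectively.

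All three lie in the kernel of $\D\Delta$, whose elements are the holomorphic Cliffordian functions of Laville and Ramadanoff \cite{LR}. This kernel also contains every harmonic function and every Fueter regular function, and its Cauchy kernel is $(x-q)^{-1}$. A functional calculus for it must therefore have $(x-T)^{-1}$ as its resolvent.

\subsection{The left resolvent and related problems}
We are led to the following problems.

\begin{prob}\label{P1}
Characterize the operators $T$ for which the Fueter theorem holds, that is, $\D\Delta(T+x)^m=0$ for all $m$. Determine when $(x-T)^{-1}$ is holomorphic Cliffordian.
\end{prob}

\begin{prob}\label{P2}
Define $h(T)$ for every function $h$ that is harmonic near a suitable spectrum, and obtain the $S$-, $Q$- and $F$-functional calculi from a single calculus.
\end{prob}

\begin{prob}\label{P3}
By a theorem of Wood \cite{W}, every quaternionic matrix has a left eigenvalue. Is the left spectrum of every bounded operator nonempty?
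\end{prob}

\subsection{Plan of the paper and main results}
Section \ref{S2} contains the preliminary material. For $T=\sum T_\mu e_\mu$ and each cyclic permutation $(k,l,m)$ of $(1,2,3)$ we set
\begin{equation}\label{defYF}
\Y(T):=\sum_{\mu=0}^3[T_\mu,[T_\mu,T]],\qquad F_k^\pm:=[T_0,T_k]\pm[T_l,T_m].
\end{equation}
The equations $\Y(T)=0$ are the Yang--Mills equations, in the algebraic form studied by Connes and Dubois-Violette \cite{CDV}. We call $T$ \emph{self-dual} if all $F_k^-$ vanish, and \emph{anti-self-dual} if all $F_k^+$ vanish.

In Section \ref{S3} we prove that, for every bounded operator $T$ and $R=(x-T)^{-1}$,
$$
\D\Delta R=-16\,\ov{\Y(R)}\,R,\qquad \D\Delta(T+x)^6=16\,\ov{\Y(T)}.
$$
Problem \ref{P1} is solved in Section \ref{S4}. Theorem \ref{criterion} gives a necessary and sufficient algebraic condition on $T$. From it we deduce Theorem \ref{class}:
\begin{quote}\em
The Fueter theorem holds for $T$ and for $\ov T$ if and only if $\Y(T)=0$ and $F_k^+VF_l^-=F_l^-VF_k^+=0$ for all $k,l$ and all words $V$ in $T_0,\dots,T_3$.
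\end{quote}
For irreducible $T$ this means that $T$ is self-dual or anti-self-dual.

\medskip
In Section \ref{S5} we show that the formula
$$
f(T)=\frac1{8\pi^2}\int_\hh(x-T)^{-1}\,\D\Delta(\theta f)(x)\,dx,
$$
where $\theta$ is a cut-off function, defines a calculus for the solutions of $\D\Delta f=0$ whenever the Fueter theorem holds for $T$. No such calculus exists for any other operator.

Sections \ref{S6} and \ref{S7} solve Problem \ref{P2} for all anti-self-dual operators, with no assumption on the spectra of the components. For harmonic $h$ the calculus becomes
$$
h(T)=\frac1{4\pi^2}\int_{\partial\Omega}\big(G\,\partial_nh-(\partial_nG)\,h\big)\,dS,\qquad G(x)=\Big(\sum_{\mu=0}^3(x_\mu-T_\mu)^2\Big)^{-1}.
$$
We prove a resolvent equation, construct the Riesz projectors, and recover the $S$-, $Q$- and $F$-functional calculi and Taylor's calculus. Finally, Section \ref{S8} answers Problem \ref{P3} in the negative.

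\medskip
Some ingredients come from earlier work. The function class and its Cauchy kernel are taken from \cite{LR}. Anti-self-duality means that $T\ov T$ has no imaginary part. This is the quadratic constraint of the ADHM construction \cite{ADHM}, without framing and without self-adjointness; in matrix form it is, up to transposition, the definition of a $2\times2$ Manin matrix \cite{CFR}. The computation of $\Delta G$ in Lemma \ref{green} is familiar from the instanton calculus, see \cite{O}. For commuting components with real spectra, the agreement of the $F$-functional calculus with the monogenic calculus is proved in \cite{CDP}. The comparison with Taylor's calculus follows the Martinelli type formula of Vasilescu \cite{V}.

\section{Preliminaries on operators and function spaces}\label{S2}

\subsection{Quaternionic operators}
Let $X_\rr\neq0$ be a real Banach space, $X=X_\rr\otimes\hh$ and $\A=\B(X_\rr)$. The algebra of bounded right linear operators on $X$ is $\B(X)=\A\otimes\hh$, where quaternions act by left multiplication. The elements of $\A$ are called \emph{real}; they commute with quaternions. For $A=\sum A_\mu e_\mu$ we set $\ov A=\sum A_\mu\ov e_\mu$ and $\Re A=A_0$. In general $\ov{AB}\ne\ov B\,\ov A$. We shall often use the identities
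\begin{equation}\label{fierz}
\sum_\mu e_\mu Ae_\mu=-2\ov A,\qquad \sum_\mu e_\mu A\ov e_\mu=\sum_\mu\ov e_\mu Ae_\mu=4\Re A .
\end{equation}
With the notation \eqref{defYF} we have
\begin{equation}\label{TT}
T\ov T=\sum_\mu T_\mu^2-\sum_kF_k^+e_k,\qquad \ov TT=\sum_\mu T_\mu^2+\sum_kF_k^-e_k .
\end{equation}
We call $T$ \emph{irreducible} if its components have no common closed invariant subspace other than $0$ and $X_\rr$.

The left spectrum $\sigma_L(T)$ is the compact set of all $x\in\hh$ for which $x-T$ is not invertible. Outside it we write $R=R(x)=(x-T)^{-1}$. This function is real analytic and $\partial_\mu R=-Re_\mu R$. The $S$-spectrum $\sigma_S(T)$ is the set of all $s\in\hh$ for which $\Q_s(T)=T^2-2s_0T+|s|^2$ is not invertible, and $S_L^{-1}(s,T)=\Q_s(T)^{-1}(\ov s-T)$.

When we complexify, the unit $i$ is central, and $A\mapsto\ov A$ and $\Re$ are extended $\cc$-linearly. We identify $\hh\otimes\cc$ with $M_2(\cc)$ in such a way that
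\begin{equation}\label{matrix}
T=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}T_0+iT_1&T_2+iT_3\\-T_2+iT_3&T_0-iT_1\end{pmatrix},\qquad \ov T=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}.
\end{equation}

\begin{example}
Let $A,B$ be any two bounded operators on a complex Banach space. Regard this space as real and denote its complex structure by $\mathbf i$. Then $(T_0,T_1,T_2,T_3)=(A,\mathbf iA,B,-\mathbf iB)$ is anti-self-dual. If $A$ and $B$ generate $M_n(\cc)$, with $n\geq2$, then $T$ is irreducible and its components do not commute.
\end{example}

\subsection{Functions and integral representations}
We write $f\D=\sum(\partial_\mu f)e_\mu$. A function is left (resp.\ right) Fueter regular if $\D f=0$ (resp.\ $f\D=0$). Let $\mathbb S$ be the sphere of imaginary units, $[s]=s_0+|\underline s|\,\mathbb S$, and $[K]=\bigcup_{s\in K}[s]$. For slice hyperholomorphic functions and slice Cauchy domains we use the definitions of \cite{CDPS,CGK}.

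\begin{theorem}[\cite{CDPS,CGK,CSS}]\label{known}
Let $f$ be left slice hyperholomorphic near the closure of a bounded slice Cauchy domain $U$. Let $J\in\mathbb S$, $\Gamma=\partial(U\cap\cc_J)$ and $ds_J=ds(-J)$. Then $\D\Delta f=0$ and, for $q\in U$,
\begin{gather*}
f(q)=\frac1{2\pi}\int_\Gamma S_L^{-1}(s,q)\,ds_J\,f(s),\qquad \D f(q)=-\frac1\pi\int_\Gamma\Q_{c,s}(q)^{-1}ds_J\,f(s),\\
\Delta f(q)=\frac1{2\pi}\int_\Gamma F_L(s,q)\,ds_J\,f(s),
\end{gather*}
where $\Q_{c,s}(q)=s^2-2sq_0+q\ov q$ and $F_L(s,q)=\Delta_qS_L^{-1}(s,q)$.
\end{theorem}

For a compact set $K\subset\hh$, let $HC(K)$ be the right $\hh$-module of germs at $K$ of smooth $\hh$-valued solutions of $\D\Delta f=0$. We say that $f_n\to f$ in $HC(K)$ if the convergence is locally uniform on a fixed neighbourhood of $K$. These functions are biharmonic, so all their derivatives then converge as well. A \emph{cut-off} for $f\in HC(K)$ is a real smooth function $\theta$ that equals $1$ near $K$ and has compact support in the domain of $f$.

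In the sense of distributions $\D x^{-1}=x^{-1}\D=2|x|^{-2}$ and $\Delta|x|^{-2}=-4\pi^2\delta_0$. This gives the Cauchy formula of \cite{LR} in the form
\begin{equation}\label{cauchy}
f(q)=\frac1{8\pi^2}\int_\hh(x-q)^{-1}\D\Delta(\theta f)(x)\,dx\qquad\text{for $q$ near $K$}.
\end{equation}
Note that $\D\Delta(\theta f)$ has compact support in $\hh\setminus K$.

\section{The Fueter map applied to the left resolvent}\label{S3}

In this section we compute the obstruction to the Fueter theorem for an arbitrary operator.

\begin{definition}
An operator $T\in\B(X)$ has the \emph{Fueter property} if $\D\Delta(T+x)^m=0$ for all $m\in\mathbb N$ and $x\in\hh$, the derivatives being taken with respect to $x$.
\end{definition}

\begin{theorem}\label{master}
Let $T\in\B(X)$. On $\hh\setminus\sigma_L(T)$ we have $R\D=2R\ov R$, $\Delta R=-4R\ov RR$, and
$$
\D\Delta R=-16\,\ov{\Y(R)}\,R,\qquad (\Delta R)\D=-16\,R\,\ov{\Y(R)}.
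$$
\end{theorem}

\begin{proof}
The first two formulas follow from \eqref{fierz}, because $\partial_\mu R=-Re_\mu R$ and $\partial_\mu^2R=2Re_\mu Re_\mu R$. We differentiate the three factors of $R\ov RR$ and use \eqref{fierz} again:
\begin{align*}
\D(R\ov RR)&=\Big(2\ov RR\ov R-\sum_\mu e_\mu R\,\ov{Re_\mu R}+2\,\ov{R\ov RR}\Big)R,\\
(R\ov RR)\D&=R\Big(2\,\ov{R\ov RR}-\sum_\mu\ov{Re_\mu R}\,Re_\mu+2\ov RR\ov R\Big).
\end{align*}
Now write $R=\sum R_\alpha e_\alpha$. In both brackets the coefficient of $R_\alpha R_\beta R_\gamma$ is
$$
2(\ov e_\alpha e_\beta\ov e_\gamma+\ov e_\gamma e_\beta\ov e_\alpha)-4\delta_{\alpha\gamma}\ov e_\beta
=4\big(\delta_{\alpha\beta}\ov e_\gamma+\delta_{\beta\gamma}\ov e_\alpha-2\delta_{\alpha\gamma}\ov e_\beta\big).
$$
Here we used $\ov e_\alpha e_\beta+\ov e_\beta e_\alpha=e_\alpha\ov e_\beta+e_\beta\ov e_\alpha=2\delta_{\alpha\beta}$. Hence both brackets equal
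$$
4\sum_\mu\big(R_\mu^2\ov R+\ov RR_\mu^2-2R_\mu\ov RR_\mu\big)=4\,\ov{\Y(R)}.\qedhere
$$
\end{proof}

The \emph{symmetrization} at $T$ of a polynomial in $q_0,\dots,q_3$ is given by the linear map that sends $(\sum\xi_\mu q_\mu)^m$ to $(\sum\xi_\mu T_\mu)^m$. Near infinity, the Cauchy kernel of the monogenic functional calculus \cite{J,JMP} is, in its quaternionic form, the termwise symmetrization of the Taylor series in $q$ of $(\ov x-\ov q)|x-q|^{-4}$.

\begin{proposition}\label{equiv}
For every $T\in\B(X)$ we have $\D\Delta(T+x)^m=0$ if $m\le5$, and $\D\Delta(T+x)^6=16\,\ov{\Y(T)}$. Moreover, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $T$ has the Fueter property;
\item[(ii)] $\D\Delta R=0$ for large $|x|$;
\item[(iii)] $\Y(R(x))=0$ for large $|x|$;
\item[(iv)] $\Y\big(T(1-uT)^{-1}\big)=0$ for all small $u\in\hh$;
\item[(v)] for large $|x|$, the operator $R\ov RR$ is the symmetrized Cauchy kernel.
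\end{itemize}
\end{proposition}

\begin{proof}
For bounded $x$ and large real $\lambda$ we have $R(\lambda-x)=\sum_m\lambda^{-m-1}(T+x)^m$, and therefore
$$
(\D\Delta R)(\lambda-x)=-\sum_m\lambda^{-m-1}\D\Delta(T+x)^m .
$$
By real analyticity (i) and (ii) are equivalent. The first assertion follows from Theorem \ref{master}, since $\Y(R(\lambda-x))=\lambda^{-6}\Y(T)+O(\lambda^{-7})$. The same theorem shows that (ii) and (iii) are equivalent.

For $u=x^{-1}$ we have $R(x)=u+uSu$, where $S=T(1-uT)^{-1}$. The map $S\mapsto uSu$ acts on the components as $|u|^2$ times a rotation. Hence $\Y(R(x))=|u|^4u\Y(S)u$, and (iii) is equivalent to (iv).

The symmetrized kernel is Fueter regular in $x$ term by term, so (v) implies (ii). For the converse write $R=\sum_mM_m|x|^{-2m-2}$ with $M_m=(\ov xT)^m\ov x$. Then
$$
\Delta R=\sum_mH_m|x|^{-2m-4},\qquad H_m=H_m(x,T)=|x|^2\Delta M_m-4(m+1)M_m .
$$
Since $\ov xT\ov x=2(\sum x_\mu T_\mu)\ov x-|x|^2\ov T$, we have
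$$
H_m\equiv-4(m+1)\Big(2\sum x_\mu T_\mu\Big)^m\ov x\pmod{|x|^2}.
$$
If (ii) holds, each homogeneous term $H_m|x|^{-2m-4}$ is harmonic, and so is its Kelvin transform $H_m$. This applies in particular when $T$ is a quaternion $q$. Thus $H_m(x,T)$ and the symmetrization of $H_m(x,q)$ are harmonic polynomials in $x$ that are congruent modulo $|x|^2$, so they are equal. This is (v).
\end{proof}

\section{Characterization of the operators with the Fueter property}\label{S4}

We now turn condition (iv) into relations among the components of $T$. Let $t=(t_{\alpha A})=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the matrix of generators of the free algebra $\cc\langle a,b,c,d\rangle$. In this section Greek indices label rows, capital indices label columns, and both take the values $1,2$. We set
$$
\Phi_{AB}=[t_{1A},t_{2B}]+[t_{1B},t_{2A}],\qquad \Psi_{\alpha\beta}=[t_{\alpha1},t_{\beta2}]+[t_{\beta1},t_{\alpha2}],
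$$
and we abbreviate
\begin{gather*}
\vp_0=\tfrac12\Phi_{11}=[a,c],\qquad \vp_1=\Phi_{12}=[a,d]+[b,c],\qquad \vp_2=\tfrac12\Phi_{22}=[b,d],\\
\psi_0=\tfrac12\Psi_{11}=[a,b],\qquad \psi_1=\Psi_{12}=[a,d]-[b,c].
\end{gather*}
By \eqref{matrix}, the $\Phi_{AB}$ have the same span as the entries of the traceless part of $\ov tt$. By \eqref{TT} this is the complex span of the $F_k^-$. In the same way the $\Psi_{\alpha\beta}$ have the same span as the $F_k^+$.

Let $(j_{\alpha A})=2\Y(t)$. For $g,h\in SL_2(\cc)$, the substitution $t\mapsto gth$ is a complex rotation of the components. Under it $t$, $j$, $\Phi$ and $\Psi$ transform as tensors, with $g$ acting on the Greek indices and $h$ on the capital ones. Transposition is a reflection of the components; it transposes $j$ and exchanges $\Phi$ with $\Psi$. From \eqref{matrix} and the Jacobi identity,
$$
j_{11}=[a,[d,a]]-[b,[c,a]]-[c,[b,a]]=2[b,\vp_0]-[a,\vp_1].
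$$
By covariance this gives
\begin{equation}\label{j}
j_{\alpha A}=[t_{\alpha2},\Phi_{1A}]-[t_{\alpha1},\Phi_{2A}]=[t_{2A},\Psi_{1\alpha}]-[t_{1A},\Psi_{2\alpha}].
\end{equation}
In particular, self-dual and anti-self-dual operators satisfy $\Y(T)=0$.

We call the matrices $gTh$, with $g,h\in SL_2(\cc)$, the \emph{frames} of $T$. The first row of $g$ and the first column of $h$ are arbitrary nonzero vectors. Polarization therefore gives the following principle.
\begin{itemize}
\item[(P)] Suppose that the value at $T$ of a tensor is symmetric in its Greek indices and symmetric in its capital indices. If the component with all indices equal to $1$ vanishes in every frame of $T$, then the tensor vanishes at $T$.
\end{itemize}

For $u\in M_2(\cc)$, let $\delta_u$ be the derivation of the free algebra defined by $\delta_ut=tut$. These derivations commute, since $\delta_u\delta_vt=tutvt+tvtut$. They are spanned by the derivations $\delta_{\beta B}$ with $\delta_{\beta B}t_{\alpha A}=t_{\alpha B}t_{\beta A}$, which also transform as a tensor.

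\begin{lemma}\label{variation}
Modulo the two-sided ideal $\mathcal J$ generated by the entries of $j$, we have
$$
\delta_{\beta B}\,j_{\alpha A}\equiv-\tfrac12\big(3\Phi_{AB}\Psi_{\alpha\beta}+\Psi_{\alpha\beta}\Phi_{AB}\big).
$$
\end{lemma}

\begin{proof}
By covariance it is enough to consider $\delta=\delta_{11}$. Here $\delta a=a^2$, $\delta b=ab$, $\delta c=ca$, $\delta d=cb$, so that
$$
\delta\vp_0=a\vp_0+2\vp_0a,\qquad \delta\vp_1=a\vp_1+\vp_1a+2\vp_0b,\qquad \delta\vp_2=a\vp_2+\vp_1b .
$$
We apply $\delta$ to the first expression in \eqref{j} and expand with the Leibniz rule. Using $2[a,d]=\vp_1+\psi_1$ and $2[b,c]=\vp_1-\psi_1$, we obtain
\begin{align}
\delta j_{11}&=2[ab,\vp_0]+2[b,\delta\vp_0]-[a^2,\vp_1]-[a,\delta\vp_1]\notag\\
&=2aj_{11}+2j_{11}a-2(3\vp_0\psi_0+\psi_0\vp_0),\label{dj}\\
\delta j_{12}&=[ab,\vp_1]+[b,\delta\vp_1]-2[a^2,\vp_2]-2[a,\delta\vp_2]\notag\\
&=2aj_{12}+j_{12}a+j_{11}b-(3\vp_1\psi_0+\psi_0\vp_1),\notag\\
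\delta j_{21}&=2[cb,\vp_0]+2[d,\delta\vp_0]-[ca,\vp_1]-[c,\delta\vp_1]\notag\\
&=cj_{11}+aj_{21}+2j_{21}a-(3\vp_0\psi_1+\psi_1\vp_0),\notag\\
\delta j_{22}&=[cb,\vp_1]+[d,\delta\vp_1]-2[ca,\vp_2]-2[c,\delta\vp_2]\notag\\
&=cj_{12}+j_{21}b+aj_{22}+j_{22}a-\tfrac12(3\vp_1\psi_1+\psi_1\vp_1).\notag
\end{align}
These are the four required congruences.
\end{proof}

\begin{theorem}[The Fueter theorem for operators]\label{criterion}
An operator $T\in\B(X)$ has the Fueter property if and only if $\Y(T)=0$ and, for every frame $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $T$ and all small $\ve$,
\begin{equation}\label{star}
3\,[a,c]\,w^4\,[a,b]+w\,[a,b]\,w^2\,[a,c]\,w=0,\qquad\text{where } w=(1-\ve a)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
For an operator matrix $S$, the curve $S_\ve=S(1-\ve uS)^{-1}$ satisfies $S_\ve'=S_\ve uS_\ve$. Hence $\frac d{d\ve}p(S_\ve)=(\delta_up)(S_\ve)$ for every element $p$ of the free algebra. By Proposition \ref{equiv}(iv) and polarization in $u$, the Fueter property is therefore equivalent to the vanishing of all the tensors
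$$
\tau_k=\big(\delta_{\beta_1B_1}\cdots\delta_{\beta_kB_k}\,j_{\alpha A}\big)(T),\qquad k\ge0 .
$$

Let $S$ be a frame of $T$, and let $u$ be the matrix unit for which $\delta_u=\delta_{11}$. Then
$$
S_\ve=\begin{pmatrix}aw&wb\\cw&d+\ve cwb\end{pmatrix},\qquad \vp_0(S_\ve)=w[a,c]w^2,\qquad\psi_0(S_\ve)=w^2[a,b]w .
$$
Denote the left hand side of \eqref{star} by $\Theta(\ve)$. By \eqref{dj}, the function $m(\ve)=j_{11}(S_\ve)$ solves
\begin{equation}\label{ode}
m'=2aw\,m+2m\,aw-2w\,\Theta\,w .
\end{equation}
If all $\tau_k$ vanish, then $\Y(T)=0$ and all derivatives of $m$ at $0$ vanish. So $m=0$, and hence $\Theta=0$.

Conversely, assume that $\Y(T)=0$ and that \eqref{star} holds. Then \eqref{ode} is a homogeneous linear equation with $m(0)=0$, so $m=0$. Thus $\delta_{11}^kj_{11}$ vanishes in every frame, for every $k$. We prove that $\tau_k=0$ by induction, the case $k=0$ being the hypothesis.

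Suppose that $\tau_l=0$ for $l<k$. By the Leibniz rule, a product of $k-1$ of the derivations sends $\mathcal J$ to elements that vanish at $T$. Lemma \ref{variation} then shows that $\tau_k$ is symmetric in $\alpha,\beta_k$ and, separately, in $A,B_k$. The derivations commute, so the same is true with any $\beta_l,B_l$ in place of $\beta_k,B_k$. These transpositions generate all permutations of the Greek indices and all permutations of the capital ones. Hence $\tau_k=0$ by (P).
\end{proof}

The condition takes a simple form when it is imposed on both $T$ and $\ov T$.

\begin{theorem}\label{class}
Let $T\in\B(X)$. Both $T$ and $\ov T$ have the Fueter property if and only if $\Y(T)=0$ and
\begin{equation}\label{orth}
F_k^+\,V\,F_l^-=F_l^-\,V\,F_k^+=0
\end{equation}
for $k,l=1,2,3$ and for every word $V$ in $T_0,\dots,T_3$, including $V=1$.
\end{theorem}

\begin{proof}
If $\Y(T)=0$ and \eqref{orth} holds, then both terms of \eqref{star} vanish, so $T$ has the Fueter property. The hypotheses are unchanged when $T$ is replaced by $\ov T$. This proves sufficiency.

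For the converse, Theorem \ref{criterion} gives $\Y(T)=0$ and \eqref{star}. By \eqref{matrix}, the frames of $\ov T$ are the transposes of the frames of $T$. So \eqref{star} also holds with $b$ and $c$ exchanged. We claim that in every frame
\begin{equation}\label{null}
\vp_0a^k\psi_0=\psi_0a^k\vp_0=0,\qquad k\geq0 .
\end{equation}
Assume this for all exponents smaller than $k$. The coefficients of $\ve^k$ in the two identities then give
$$
3\tbinom{k+3}3\vp_0a^k\psi_0+(k+1)\psi_0a^k\vp_0=0,\qquad (k+1)\vp_0a^k\psi_0+3\tbinom{k+3}3\psi_0a^k\vp_0=0 .
$$
This system is nonsingular, which proves \eqref{null}.

Next we show by induction on $k$ that the tensor
$$
\omega_k=\Phi_{AB}\,t_{\alpha_1A_1}\cdots t_{\alpha_kA_k}\,\Psi_{\alpha\beta}
$$
vanishes at $T$. For $k=0$ this follows from \eqref{null} and (P). Let $k\ge1$ and suppose that $\omega_l=0$ for $l<k$.

The commutator of two entries of $t$ is a linear combination of components of $\Phi$ and $\Psi$. If we exchange two adjacent factors $t$ in $\omega_k$, each error term therefore contains a factor $\omega_l$ with $l<k$. Hence the order of the factors $t$ is irrelevant.

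Since $\omega_{k-1}=0$, we may replace $\Phi_{AB}t_{\alpha_1A_1}$ by $[\Phi_{AB},t_{\alpha_1A_1}]$ in $\omega_k$. By \eqref{j} and $\Y(T)=0$, this commutator is symmetric in $A,B,A_1$. Similarly, we may replace $t_{\alpha_kA_k}\Psi_{\alpha\beta}$ by the commutator, which is symmetric in $\alpha_k,\alpha,\beta$. Any factor $t$ can be moved to either end. So $\omega_k$ is symmetric in all its Greek indices and in all its capital indices, and it vanishes by \eqref{null} and (P).

The same argument applies with $\Phi$ and $\Psi$ exchanged, and \eqref{orth} follows.
\end{proof}

\begin{corollary}\label{irr}
Let $T\in\B(X)$.
\begin{itemize}
\item[(i)] If $T$ is irreducible, then $T$ and $\ov T$ have the Fueter property if and only if $T$ is self-dual or anti-self-dual.
\item[(ii)] If $T$ is irreducible and $T_0=0$, then $T$ has the Fueter property if and only if its components commute.
\item[(iii)] If $\dim X<\infty$ and $T_0+iT_1$ has simple eigenvalues, then the Fueter property for $T$ implies the Fueter property for $\ov T$.
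\end{itemize}
\end{corollary}

\begin{proof}
(i) Assume \eqref{orth}. The closed span of the ranges of the operators $VF_l^-$ is invariant, and all $F_k^+$ vanish on it. It is either $0$ or $X_\rr$. The converse follows from \eqref{j} and Theorem \ref{class}.

(ii) Here $\ov T=-T$ and $F_k^+=-F_k^-$, so we can apply (i).

(iii) For a dense set of frames, $a$ has simple eigenvalues $a_k$. In an eigenbasis of $a$, the commutators $\vp=[a,c]$ and $\psi=[a,b]$ have zero diagonal. With $\lambda=1/\ve$, the $(r,s)$ entry of \eqref{star} becomes
$$
\sum_{k\neq r,s}\Big(\frac{3\vp_{rk}\psi_{ks}}{(\lambda-a_k)^4}+\frac{\psi_{rk}\vp_{ks}}{(\lambda-a_r)(\lambda-a_k)^2(\lambda-a_s)}\Big)=0 .
$$
The pole at $a_k$ gives first $\vp_{rk}\psi_{ks}=0$ and then $\psi_{rk}\vp_{ks}=0$. By continuity \eqref{null} holds in all frames. The proof of Theorem \ref{class} now gives \eqref{orth}.
\end{proof}

\begin{remark}
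We do not know whether the hypothesis on $\ov T$ can always be omitted in Corollary \ref{irr}(i).
\end{remark}

\section{The functional calculus on the left spectrum}\label{S5}

In this section we prove that the Fueter property is exactly what is needed to substitute $T$ for $q$ in \eqref{cauchy}.

\begin{definition}
Let $T\in\B(X)$ have the Fueter property. We denote by $\Sigma(T)$ the union of $\sigma_L(T)$ and of those components of $\hh\setminus\sigma_L(T)$ on which $\Y(R)$ does not vanish identically. For $f\in HC(\Sigma(T))$ with cut-off $\theta$ we set
\begin{equation}\label{calc}
f(T):=\frac1{8\pi^2}\int_\hh R(x)\,\D\Delta(\theta f)(x)\,dx .
\end{equation}
\end{definition}

By Proposition \ref{equiv}, the set $\Sigma(T)$ is compact, and $\partial\Sigma(T)\subset\sigma_L(T)\subset\Sigma(T)$. It equals $\sigma_L(T)$ if $\hh\setminus\sigma_L(T)$ is connected. The same is true if $\dim X<\infty$, because $\Y(R)$ is then a rational function.

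\begin{theorem}\label{calculus}
Let $T\in\B(X)$ have the Fueter property.
\begin{itemize}
\item[(i)] The operator \eqref{calc} does not depend on $\theta$. The map $f\mapsto f(T)$ is the unique continuous right linear map $HC(\Sigma(T))\to\B(X)$ that sends $(y-q)^{-1}$ to $(y-T)^{-1}$ for every $y\notin\Sigma(T)$.
\item[(ii)] It sends $q^m$ to $T^m$ for every $m\geq0$. In particular $\sigma_L(T)\neq\emptyset$.
\item[(iii)] Let $\Omega\supset\Sigma(T)$ be a bounded open set with smooth boundary and outer normal $n$. If $f$ is left Fueter regular near $\ov\Omega$, then
$$
f(T)=\frac1{2\pi^2}\int_{\partial\Omega}R\ov RR\;n\,f\,dS .
$$
\end{itemize}
Conversely, let $T\in\B(X)$ and let $K\supset\sigma_L(T)$ be compact. Suppose that a continuous right linear map $HC(K)\to\B(X)$ sends $(y-q)^{-1}$ to $(y-T)^{-1}$ for every $y\notin K$. Then $T$ has the Fueter property and $\Sigma(T)\subset K$.
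\end{theorem}

\begin{proof}
Write $\Sigma=\Sigma(T)$. By Theorem \ref{master} we have $(\Delta R)\D=0$ outside $\Sigma$. Integrating by parts, we get
\begin{equation}\label{parts}
\int R\,\D\Delta g\,dx=0
\end{equation}
for every distribution $g$ with compact support in $\hh\setminus\Sigma$. This gives the independence of $\theta$. Continuity and right linearity are clear.

Let $y\notin\Sigma$ and $k(x)=(y-x)^{-1}$, so that $\D\Delta k=8\pi^2\delta_y$. Let $\eta_r(x)=\eta(x/r)$, where $\eta$ is smooth, equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$. For large $r$ we apply \eqref{parts} to $g=(\eta_r-\theta)k$ and obtain
$$
8\pi^2k(T)=8\pi^2R(y)+\int_{r\le|x|\le2r}R\,\D\Delta(\eta_rk)\,dx .
$$
The last integrand is $O(r^{-5})$, so $k(T)=R(y)$. Uniqueness holds because the Riemann sums of \eqref{cauchy} converge to $f$ in $HC(\Sigma)$. This proves (i).

For (ii) we expand $(y-q)^{-1}$ and $R(y)$ in powers of $1/y$, with $y$ real and large. If $\Sigma$ were empty we could take $\theta=0$, and the identity operator would vanish. Hence $\Sigma$ is nonempty, and so is its boundary.

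In (iii) we take $\theta=1$ near $\ov\Omega$. The function $\D(\theta f)=(\D\theta)f$ has compact support outside $\ov\Omega$. Moving $\Delta$ onto $R$, we get
$$
f(T)=-\frac1{2\pi^2}\int R\ov RR\,(\D\theta)f\,dx .
$$
Since $\sum_\mu\partial_\mu(R\ov RR\,e_\mu f)=0$, the divergence theorem gives the formula.

For the converse, note that $(y-q)^{-1}$ is annihilated by $\Delta\D$ acting from the right in the variable $y$. A continuous right linear map commutes with this operation. Hence $(\Delta R)\D=0$ outside $K$, and so $\Y(R)=0$ there by Theorem \ref{master}. We conclude by Proposition \ref{equiv}.
\end{proof}

\begin{remark}
By Proposition \ref{equiv}(v), the formula in (iii) is the monogenic functional calculus. For operators with the Fueter property, and only for them, its kernel has the closed form $R\ov RR$.
\end{remark}

\section{The harmonic Riesz--Dunford calculus and its resolvent equation}\label{S6}

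In this section and in the next one $T$ is anti-self-dual. It has the Fueter property by Theorem \ref{class}. Self-dual operators are reduced to this case by changing the sign of one component.

For $y\in\cc^4=\hh\otimes\cc$ we set
$$
P_y:=\sum_\mu(y_\mu-T_\mu)^2,\qquad N_y(q):=\sum_\mu(y_\mu-q_\mu)^2 .
$$
The operator $y-T$ is anti-self-dual too, so $(y-T)(\ov y-\ov T)=P_y$ by \eqref{TT}. For $x\in\hh$ we write $Z=x-T$.

\begin{definition}
The \emph{harmonic spectrum} $\sigma_H(T)$ is the compact set of all $x\in\hh$ for which at least one of $Z$ and $P_x$ is not invertible. On its complement $\rho_H(T)$ we define the \emph{harmonic resolvent} $G(x):=P_x^{-1}\in\A$.
\end{definition}

\begin{lemma}\label{green}
On $\rho_H(T)$ we have
\begin{equation}\label{Gid}
R=\ov ZG,\qquad \ov ZGZ=1,\qquad R\D=2G,\qquad \Delta G=0 .
\end{equation}
Moreover $\partial\sigma_H(T)\subset\sigma_L(T)\subset\Sigma(T)\subset\sigma_H(T)$, and $\|G(x)\|\to\infty$ as $x$ approaches $\partial\sigma_H(T)$. If the components of $T$ commute, or if $\dim X<\infty$, then $\sigma_H(T)=\sigma_L(T)$.
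\end{lemma}

\begin{proof}
Suppose first only that $Z$ is invertible. Then $\ov Z=RP_x$. Since $P_x$ is real, $Z=\ov RP_x$, and so
\begin{equation}\label{leftinv}
R\ov R\,P_x=1 .
\end{equation}
On $\rho_H(T)$ this gives $R=\ov ZG$ and $R\ov R=G$, and hence the first three identities. The real part of the second one is $\sum Z_\mu GZ_\mu=1$. As $\partial_\mu G=-2GZ_\mu G$, we obtain
$$
\Delta G=-8G^2+8\,G\Big(\sum_\mu Z_\mu GZ_\mu\Big)G=0 .
$$
Thus $(\Delta R)\D=0$ on $\rho_H(T)$, which gives $\Sigma(T)\subset\sigma_H(T)$.

Let $x_n\in\rho_H(T)$ converge to $x\in\partial\sigma_H(T)$. If $G(x_n)$ were bounded, then $R(x_n)$ would be bounded too. Both $P_x$ and $x-T$ would then be invertible, which is impossible. Since $G=R\ov R$, it also follows that $x\in\sigma_L(T)$.

Finally, let $x\notin\sigma_L(T)$. By \eqref{leftinv}, $\Re(R\ov R)$ is a left inverse of $P_x$. It is a two-sided inverse if $\dim X<\infty$. The same holds if the $T_\mu$ commute, because they then commute with the components of $R$.
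\end{proof}

\begin{theorem}[The harmonic Riesz--Dunford calculus]\label{harmonic}
Let $\Omega\supset\sigma_H(T)$ be a bounded open set with smooth boundary. Let $h$ be an $\hh$-valued harmonic function near $\ov\Omega$, with cut-off $\theta$ for $\sigma_H(T)$. Then
\begin{equation}\label{hT}
\begin{split}
h(T)&=-\frac1{4\pi^2}\int G\,\Delta(\theta h)\,dx=-\frac1{4\pi^2}\int\nabla\theta\cdot(G\nabla h-h\nabla G)\,dx\\
&=\frac1{4\pi^2}\int_{\partial\Omega}\big(G\,\partial_nh-(\partial_nG)\,h\big)\,dS .
\end{split}
\end{equation}
In particular $h(T)$ is real when $h$ is real valued. Moreover:
\begin{itemize}
\item[(a)] $\ov qh\in HC(\sigma_H(T))$ and $(\ov qh)(T)=\ov T\,h(T)$;
\item[(b)] if $h$ is right Fueter regular, then $hq$ is harmonic and $(hq)(T)=h(T)\,T$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $g=\Delta(\theta h)$ has compact support in $\rho_H(T)$. We may therefore move $\D$ onto $R$ in \eqref{calc} and use $R\D=2G$. This gives the first formula. The second follows from $g=2\nabla\theta\cdot\nabla h+h\Delta\theta$ and an integration by parts. For the third we take $\theta=1$ near $\ov\Omega$ and use the divergence theorem.

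(a) We have $\D\Delta(\ov x\theta h)=\D(\ov xg)+2g$, which vanishes near $\sigma_H(T)$. By \eqref{Gid},
$$
8\pi^2(\ov qh)(T)=\int(-2G\ov x+2\ov ZG)\,g\,dx=-2\ov T\int Gg\,dx=8\pi^2\,\ov Th(T).
$$

(b) Put $k=(\theta h)\D$, which has compact support in $\rho_H(T)$. Then $g=k\Db$ and $\Delta(\theta hx)=gx+2k$. By \eqref{Gid} we have $\Db(GZ)=-2G\ov ZGZ+4G=2G$. Since $G$ commutes with quaternions, we get
$$
-4\pi^2\big((hq)(T)-h(T)T\big)=\int(gGZ+2kG)\,dx=\int k\big(2G-\Db(GZ)\big)\,dx=0 .\qedhere
$$
\end{proof}

We extend the calculus $\cc$-linearly to functions with values in $\hh\otimes\cc$. For $y\in\cc^4$, the function $1/N_y$ is harmonic wherever it is defined. The next result is the counterpart of the classical resolvent equation.

\begin{theorem}[The harmonic resolvent equation]\label{reseq}
Let $\sigma_H(T)=\sigma_1\cup\sigma_2$, where $\sigma_1$ and $\sigma_2$ are disjoint compact sets and $\sigma_2$ may be empty. Let $\chi$ be equal to $1$ near $\sigma_1$ and to $0$ near $\sigma_2$. If $y\in\cc^4$ and $N_y$ has no zero on $\sigma_1$, then
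$$
P_y\cdot(\chi/N_y)(T)=(\chi/N_y)(T)\cdot P_y=\chi(T).
$$
\end{theorem}

\begin{proof}
Put $W=x-y$, $Y=y-T$, $N=N_y(x)$ and $h=1/N$, so that $Z=W+Y$. Let $A=Y\ov W-W\ov Y$. We claim that, at the points of $\rho_H(T)$ where $N\neq0$,
\begin{equation}\label{pointwise}
(AGh)\D=P_y\,(G\,\D h-h\,\D G)+\D G-\D h .
\end{equation}
Since $Y\ov W+W\ov Y=P_x-P_y-N$ and $Y\ov Y=P_y$, we have
$$
A=2Y\ov W-P_x+P_y+N=2Y\ov Z-P_x-P_y+N .
$$
We also have $\D h=-2Wh^2$, $\D G=-2GZG$ and, by \eqref{Gid}, $\ov Z\,\D G=-2G$. Together with \eqref{fierz} these formulas give
\begin{align*}
(A\D)\,Gh&=6YGh,\\
AG\,\D h&=-4YGh-\D h+P_yG\,\D h-2WGh,\\
A(\D G)\,h&=-4YGh+2ZGh-P_yh\,\D G+\D G .
\end{align*}
The sum of the three lines is \eqref{pointwise}.

Let $\theta$ be smooth, equal to $1$ near $\sigma_1$, and with compact support in an open set on which $\chi=1$ and $N\ne0$. We multiply the $\mu$-th component of \eqref{pointwise} by $\partial_\mu\theta$, sum over $\mu$ and integrate. Since $\Re A=0$, the left hand side gives
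$$
\Re\int\big((AGh)\D\big)\,\Db\theta\,dx=-\Re\int AGh\,\Delta\theta\,dx=0 .
$$
The term $\D h$ gives $-\int\theta\Delta h\,dx=0$. By \eqref{hT}, the remaining terms give
$$
-4\pi^2P_y\,(\chi/N_y)(T)+4\pi^2\chi(T).
$$
This proves one of the equalities.

For the other we reverse the multiplication in $\A$. This preserves anti-self-duality and does not change $P_y$, $G$ or the integrals in \eqref{hT}. The identity $\ov ZGZ=1$ is turned into its conjugate, so it remains true. Hence the same computation applies.
\end{proof}

\section{The Riesz projectors and the relation with the other functional calculi}\label{S7}

We first apply Theorem \ref{reseq} with $y\in\hh$.

\begin{theorem}[The Riesz projectors]
With the notation of Theorem \ref{reseq}, the operator $E=\chi(T)$ is a real projection that commutes with $T_0,\dots,T_3$. The restrictions of $T$ to $EX$ and to $(1-E)X$ have harmonic spectra $\sigma_1$ and $\sigma_2$, respectively.
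\end{theorem}

\begin{proof}
The function $G_1(y)=(\chi/N_y)(T)$ is harmonic on $\hh\setminus\sigma_1$, and $P_yG_1=G_1P_y=E$. Hence $EP_y=P_yG_1P_y=P_yE$ for $y$ in an open set. Differentiating in $y$, we see that $E$ commutes with every $T_\mu$.

On $\rho_H(T)$ we have $G_1=EG$. In the same way $(1-E)G$ extends to a harmonic function $G_2$ on $\hh\setminus\sigma_2$. With $\theta$ as in the previous proof, \eqref{hT} gives
$$
(1-E)E=\frac1{4\pi^2}\int\nabla\theta\cdot\nabla G_2\,dx=0 .
$$

Every component of $\hh\setminus\sigma_1$ meets $\rho_H(T)$, since a component contained in $\sigma_2$ would be both open and compact. So the identities $EG_1=G_1E=G_1$ and $\ov ZG_1Z=E$ extend by analyticity from $\rho_H(T)$ to $\hh\setminus\sigma_1$. There we also have $Z\ov ZG_1=E$. Thus $P_x$ and $Z$ are invertible on $EX$ for $x\notin\sigma_1$. Likewise they are invertible on $(1-E)X$ for $x\notin\sigma_2$. The union of the harmonic spectra of the two restrictions is $\sigma_H(T)$, and the statement follows.
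\end{proof}

Complex values of $y$ lead to the $S$-spectrum. For $J\in\mathbb S$ we define $\iota_J(A+iB)=A+BJ$, where $A,B$ are quaternionic operators or $\hh$-valued functions. The calculus is right linear, so it commutes with $\iota_J$.

\begin{theorem}\label{unify}
We have $\sigma_S(T)\subset[\sigma_H(T)]$, and $\Q_{c,s}(T)=s^2-2sT_0+T\ov T$ is invertible for $s\notin[\sigma_H(T)]$. Let $f$, $U$, $J$ and $\Gamma$ be as in Theorem \ref{known}, with $\sigma_H(T)\subset U$. Then the operators defined by \eqref{calc} satisfy
\begin{gather*}
f(T)=\frac1{2\pi}\int_\Gamma S_L^{-1}(s,T)\,ds_J\,f(s),\qquad (\D f)(T)=-\frac1\pi\int_\Gamma\Q_{c,s}(T)^{-1}ds_J\,f(s),\\
(\Delta f)(T)=\frac1{2\pi}\int_\Gamma F_L(s,T)\,ds_J\,f(s).
\end{gather*}
Here $F_L(s,T)=-4\,\iota_J\big(P_\lambda^{-1}(\lambda-\ov T)P_\lambda^{-1}\big)$ for $s=\iota_J\lambda$, $\lambda\in\cc$. For commuting components this is the usual $F$-resolvent operator $-4(s-\ov T)\Q_{c,s}(T)^{-2}$.
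\end{theorem}

\begin{proof}
Let $y\in\cc^4$ be such that $N_y$ has no zero on $\sigma_H(T)$, and let $Y=y-T$. By Theorem \ref{reseq} with $\sigma_2=\emptyset$, the operator $P_y$ is invertible and $(1/N_y)(T)=P_y^{-1}$. So $\ov YP_y^{-1}$ is a right inverse of $Y$.

The function $k=(\ov y-\ov q)/N_y^2$ is right Fueter regular and $k\cdot(y-q)=1/N_y$. By Theorem \ref{harmonic}(b) we have $k(T)Y=P_y^{-1}$. Hence $Y$ is invertible. By Theorem \ref{harmonic}(a) the calculus sends $(y-q)^{-1}=(\ov y-\ov q)/N_y$ to $\ov YP_y^{-1}=Y^{-1}$. The set of admissible $y$ is open, so we may apply the Laplacian in $y$. Altogether
\begin{equation}\label{three}
(y-q)^{-1}\mapsto Y^{-1},\qquad 1/N_y\mapsto P_y^{-1},\qquad \Delta_q(y-q)^{-1}\mapsto-4P_y^{-1}\ov YP_y^{-1}.
\end{equation}

Now let $y=\lambda=u+iv\in\cc$ and $s=u+Jv$. The zero set of $N_\lambda$ in $\hh$ is $[s]$. If $s\notin[\sigma_H(T)]$, then $\Q_s(T)=(u+iv-T)(u-iv-T)$ is invertible, so $s\notin\sigma_S(T)$. Moreover $\iota_J\big((\lambda-T)^{-1}\big)=S_L^{-1}(s,T)$. The map $\iota_J$ is multiplicative on $\A\otimes\cc$, so $\iota_J(P_\lambda^{-1})$ is the inverse of $\iota_JP_\lambda=\Q_{c,s}(T)$. The same formulas hold with $q$ in place of $T$.

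Applying $\iota_J$ to \eqref{three}, we find that the calculus sends the three kernels of Theorem \ref{known} to $S_L^{-1}(s,T)$, $\Q_{c,s}(T)^{-1}$ and $F_L(s,T)$. The Riemann sums of the integrals in that theorem converge locally uniformly in $U$. The statement follows by continuity.
\end{proof}

\begin{remark}
Suppose that the components of $T$ commute and have real spectra. By Gelfand theory $\sigma_H(T)$ is then their joint spectrum and $\sigma_S(T)=[\sigma_H(T)]$. In this case \eqref{calc} extends the $S$-, $Q$- and $F$-functional calculi on their full domains. In general $[\sigma_H(T)]$ can be larger than $\sigma_S(T)$, and Theorem \ref{unify} concerns the functions defined near the larger set.
\end{remark}

We conclude with the product rule. Let $a=T_0+iT_1$ and $b=T_2+iT_3$ act on $X_\rr\otimes\cc$. They commute, since $[a,b]=F_2^++iF_3^+$. Put $z_1=x_0+ix_1$, $z_2=x_2+ix_3$, $\alpha=z_1-a$ and $\beta=z_2-b$. The Taylor spectrum of $(a,b)$ is the set where the Koszul complex with maps $(-\beta,\alpha)^t$ and $(\alpha,\beta)$ is not exact.

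We use the following description of Taylor's calculus \cite{Ta}, see \cite{An}. Let $K$ be a compact set containing the Taylor spectrum, and let $v$ be a vector. Suppose that a smooth function $u_1$ and a smooth $(0,1)$-form $u_2$ satisfy $(\alpha,\beta)u_1=v$ and $(-\beta,\alpha)^tu_2=\ov\partial u_1$ outside $K$. Then, for $f$ holomorphic near $K$ with cut-off $\theta$, the vector $f(a,b)v$ is a universal constant times $\int f\,\ov\partial\theta\wedge u_2\wedge dz_1\wedge dz_2$.

\begin{theorem}
The Taylor spectrum of $(a,b)$ is contained in $\sigma_H(T)$. If $f$ is holomorphic in $(z_1,z_2)$ near $\sigma_H(T)$, then $f(T)=f(a,b)$. In particular $(fg)(T)=f(T)g(T)$ for any two such functions.
\end{theorem}

\begin{proof}
In the matrix form \eqref{matrix},
$$
Z=\begin{pmatrix}\alpha&\beta\\\gamma&\kappa\end{pmatrix},\qquad \ov Z=\begin{pmatrix}\kappa&-\beta\\-\gamma&\alpha\end{pmatrix},\qquad \ov\partial Z=\begin{pmatrix}0&0\\-d\ov z_2&d\ov z_1\end{pmatrix},
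$$
and $P_x=\alpha\kappa-\beta\gamma$. The Koszul maps are the second column of $\ov Z$ and the first row of $Z$. On $\rho_H(T)$ both matrices are invertible and $Z\ov Z=P_x$, so the complex is exact.

Take $u_1=R(v,0)^t=(\kappa Gv,-\gamma Gv)^t$. Then $\ov\partial u_1=-\ov ZG(\ov\partial Z)u_1=(-\beta,\alpha)^tu_2$, where
$$
u_2=G\gamma Gv\,d\ov z_1+G\kappa Gv\,d\ov z_2=(\partial_{z_2}G\,d\ov z_1-\partial_{z_1}G\,d\ov z_2)\,v .
$$
So $f(a,b)$ is a fixed multiple of $\int f\sum_k(\partial_{\ov z_k}\theta)(\partial_{z_k}G)\,dx$. By \eqref{hT} the same is true of $f(T)$, because $\Delta(\theta f)=4\sum_k\partial_{z_k}(f\,\partial_{\ov z_k}\theta)$. The constants agree, since both calculi send $1$ to the identity.
\end{proof}

\section{A unitary operator with empty left spectrum}\label{S8}

Theorem \ref{calculus} shows that $\sigma_L(T)\ne\emptyset$ when $T$ has the Fueter property. We now show that this fails in general, so that no functional calculus on the left spectrum can exist for all operators. We start from a matrix with two left eigenvalues and cancel them against each other in infinitely many copies, in the manner of the Eilenberg swindle.

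Let $v=3^{-1/2}(e_1,e_2,e_3)^t\in\hh^3$, let $p=vv^*$ be the orthogonal projection onto $v\hh$, and let $S_0=2p-1$. For $x\in\hh$ we set
$$
n(x):=v^*xv=x_0-\tfrac13\underline x,\qquad M(x):=pxp+(1-p)x(1-p)=\tfrac12(x+S_0xS_0).
$$

\begin{lemma}\label{block}
The matrix $x-S_0$ is invertible for $x\neq\pm1$. The $6\times6$ matrix
$$
C(x,\ve)=\begin{pmatrix}M(x)&-\ve I_3\\ \ve I_3&n(x)I_3\end{pmatrix}
$$
is invertible for every nonzero $(x,\ve)\in\hh\times\rr$, and $\|C(x,\ve)^{-1}\|\le c_0/(|x|+|\ve|)$ for a constant $c_0$.
\end{lemma}

\begin{proof}
Let $x\neq0$ and $xw=pw$ with $w\ne0$. Then $w=x^{-1}vq$ with $q=v^*w\neq0$. Hence $n(x^{-1})=1$, that is, $x=1$. So $x-p$ is invertible for $x\neq0,1$, which is the first assertion.

Next, $M(x)$ is invertible for $x\neq0$. On $v\hh$ it acts as $n(x)\neq0$. If $w\in\ker p$ and $M(x)w=0$, then $xw=vq$ for some $q\in\hh$. Thus $0=v^*w=n(x^{-1})q$, and $w=0$. This proves that $C(x,0)$ is invertible.

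Let $\ve\ne0$ and let $(w,w')$ lie in the kernel of $C(x,\ve)$. Then $(\ve^2+n(x)M(x))w=0$. The matrices $\underline xI_3$ and $M(\underline x)$ are skew-adjoint and $S_0$ is unitary, so
$$
\Re\langle w,n(x)M(x)w\rangle=x_0^2|w|^2+\tfrac16\big(|\underline xw|^2+\Re\langle\underline xw,S_0\underline xS_0w\rangle\big)\ge0 .
$$
Hence $w=0$, and then $w'=0$. The estimate follows by compactness, since $C$ is real linear in $(x,\ve)$.
\end{proof}

\begin{theorem}
On $\ell^2(\mathbb N,\hh)$, with its standard left multiplication, there is a unitary operator whose left spectrum is empty.
\end{theorem}

\begin{proof}
Write $X=\bigoplus_{k\geq1}\hh^3$ and $S=\bigoplus_k(-1)^kS_0$. Let $X_\pm$ be the eigenspaces of $S$ for $\pm1$. Each of them is the orthogonal sum of infinitely many copies of $v\hh$ and infinitely many copies of $\ker p$, all lying in different summands $\hh^3$. So the compression to $X_\pm$ of the left multiplication by $y\in\hh$ is diagonal with respect to this decomposition.

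In each of $X_+$ and $X_-$, we arrange these copies in groups made of one copy of $\ker p$ and four copies of $v\hh$. Each group is identified with $(\ker p\oplus v\hh)\oplus\hh^3=\hh^6$, and on it the compression of $y$ is $C(y,0)$. Let $L$ act on every group as $\left(\begin{smallmatrix}0&I_3\\-I_3&0\end{smallmatrix}\right)$, and set $T=S+\ve L$ with $\ve>0$. The operator $L$ is skew-adjoint and unitary, and it commutes with $S$. Hence $(1+\ve^2)^{-1/2}T$ is unitary. It remains to prove that $\sigma_L(T)=\emptyset$ for small $\ve$.

Let $r=\min(1/2,1/c_0)$, $\ve\le1/2$ and $x=\pm1+y$ with $|y|\le r$. With respect to $X=X_\pm\oplus X_\mp$,
$$
x-T=\begin{pmatrix}\mathbf C&B_1\\B_2&\pm2+\mathbf C\end{pmatrix},
$$
where $\mathbf C$ is a direct sum of copies of $C(y,\ve)$ and $\|B_1\|,\|B_2\|\le|y|$. Since $\|\mathbf C\|\le1$, the lower right block has an inverse of norm at most $1$. The Schur complement therefore differs from $\mathbf C$ by an operator of norm at most $|y|^2<(|y|+\ve)/c_0$. It is invertible by Lemma \ref{block}, and so is $x-T$.

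If instead $|x-1|\ge r$ and $|x+1|\geq r$, then $x-S_0$ and $x+S_0$ are invertible by Lemma \ref{block}. Their inverses are bounded uniformly on this set, by continuity and decay at infinity. The same is true of $x-S$. Hence $x-T$ is invertible on the whole set once $\ve$ is small enough.
\end{proof}

\end{document}
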